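\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\EF}{\ensuremath{\mathrm{EF1}^{c}_{g}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Envy-freeness up to One Good and One Chore\\ for Arbitrary Valuations: Beyond Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible items among $n$ agents whose valuations are arbitrary set functions, with no assumption on monotonicity or sign. Bil\`o, Loebl and Vinci proved that an allocation that is {\em envy-free-up-to-one-good-and-one-chore} (\EF) exists when the valuations are all non-negative or all non-positive, and asked about general valuations. For general heterogeneous valuations, a positive answer has so far required $n$ to be a prime power. We prove that an \EF\ allocation always exists when $n$ is {\em twice} a prime power. This settles six agents, the smallest open case, and gives existence for every instance with at most eleven agents. The guarantee holds in a strong form: one can mark at most one item per bundle so that discarding each marked item with a suitable probability removes all envy in expectation. The proof rests on a Borsuk--Ulam theorem that exploits the allocations in which half of the bundles are empty. We also prove existence when $n-1$ is a prime power and some non-empty set of items is commonly disliked, for instance when no agent values the whole set positively. The problem for general $n$ remains open.
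\end{abstract}

\section{Introduction}
An allocation of items to agents is {\em envy-free} if nobody prefers the bundle of somebody else to her own. With indivisible items such an allocation need not exist, and the usual remedy is to tolerate envy that vanishes after a small deletion. {\em Envy-freeness-up-to-one-item} (EF1) allows one deletion per comparison \cite{LMMS,Budish}. It can always be achieved for monotone valuations \cite{LMMS} and for additive mixtures of goods and chores \cite{ACIW}.

Much less is understood when an item may improve one bundle and spoil another. For this setting, Bil\`o, Loebl and Vinci \cite{BLV} studied {\em envy-freeness-up-to-one-good-and-one-chore} (\EF, also written EF[1,1] \cite{SHS}), which allows one deletion from each of the two bundles being compared. They proved existence for non-negative and for non-positive valuations. Their sign condition makes the empty bundle the worst, or the best, for everybody, and this supplies the boundary condition of a Sperner-type lemma. They left general valuations open.

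Without a sign condition, the known arguments rely on the symmetry among the bundles. Dupr\'e la Tour and Igarashi \cite{DI} proved existence for identical valuations, and for heterogeneous ones when the number $n$ of agents is a prime power. Cookson, de Raaij, Dupr\'e la Tour and Shah \cite{CRDS} obtained balanced allocations in the same two cases, and record the general problem as open even without balancedness. The restriction to prime powers is built into these proofs: for every other $n$, the underlying theorem on connected cake division \cite{AK} and the underlying equivariant fixed-point theorem \cite{Oz,Vol} are both false.

\subsubsection*{Our Contribution.}
We show that, for \EF\ itself, prime powers are not the limit.

{\em Results for arbitrary valuations:} Our main result (Theorem~\ref{thm:main}) is that an \EF\ allocation exists for all valuations whenever $n=2p^k$ with $p$ prime. The new values are $n=6,10,14,18,22,26,\dots$, and every $n\le 11$ is now covered. To the best of our knowledge, these are the first values other than prime powers for which existence is known with unrestricted valuations. A single item of each bundle serves for all the comparisons involving that bundle.

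The idea is to use the allocations that leave half of the bundles empty. We split the bundles into two halves and equalize the demand inside each half. If no fair allocation exists, one half is then more demanded than the other. We show that the same half must win throughout, in a cohomological sense, which is absurd because the halves can be exchanged. This step amounts to showing that a product of two classes vanishes, and a direct argument would need about $2n$ unassigned items, more than \EF\ can absorb. However, the product can be computed on the allocations with one half empty, and there $n-1$ unassigned items are enough (Theorem~\ref{thm:BU}).

{\em Results for instances with a commonly disliked set:} The same classes give existence for $n=p^k+1$ under a condition on a single set of items (Theorem~\ref{thm:plusone}). In particular, it suffices that no agent values the grand bundle positively, whatever the signs of the other bundles.

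We do not settle the problem for all $n$: the first value left open is $n=12$. Our allocations need not be balanced or connected, and we give no efficient algorithm. Table~\ref{tab} shows the current picture.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Valuations} & \textbf{Number of agents} & \textbf{Existence of \EF}\\ \hline
All non-negative, or all non-positive & any & \cite{BLV}\\
Identical & any & \cite{DI,CRDS}\\
Arbitrary & $p^k$ & \cite{DI,CRDS}\\
Arbitrary & $2p^k$ & \textbf{Theorem~\ref{thm:main}}\\
With a commonly disliked set & $p^k+1$ & \textbf{Theorem~\ref{thm:plusone}}\\
Arbitrary & $12,15,20,21,24,\dots$ & open\\ \hline
\end{tabular}
\caption{Existence of \EF\ allocations for non-monotone valuations; $p$ denotes a prime.}\label{tab}
\end{table}

\paragraph{Further Related Work.}
The closest work is \cite{CRDS}.\footnote{We compare with the text of \cite{CRDS}. It points to an online addendum announcing stronger results, which we have not seen.} It leaves a few items unassigned to obtain a highly connected space, defines virtual valuations from which the owner of a bundle can select an actual set, and then distributes the remaining items. Section~\ref{sec:conf} follows that scheme. We drop the constraint on bundle sizes, because our proof needs empty bundles, and we use different virtual valuations. Turning preferences into an equivariant map goes back to Gale \cite{Gale}; see also \cite{JPZ,DI}.

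That $2p^k$ is special for the symmetric group was discovered by Avvakumov and Kudrya \cite{AKu}. They showed that, for this $n$, every equivariant self-map of the boundary of the simplex has degree $\pm1$ modulo $p$, and they asked whether a Borsuk--Ulam theorem holds for sufficiently connected free spaces. Our application has very little connectivity to spare, and it needs an action that is not free.

Cake division with possibly undesirable pieces was studied in \cite{SH,MZ,AK}. For indivisible items with non-monotone valuations, EF1 is known to exist for two agents \cite{Berczi} and for Boolean valuations \cite{SV}. Hosseini et al.\ \cite{HHSY} proved its equitability counterpart for non-negative valuations.

\section{Model and Definitions}
There are $n\ge2$ agents, forming the set $N=[n]$, and a set $M$ of $m$ items. Agent $i$ has a {\em valuation} $v_i:2^M\to\R$ with $v_i(\emptyset)=0$. An {\em allocation} $\mathcal A=(A_1,\dots,A_n)$ partitions $M$ into possibly empty bundles, and agent $i$ receives $A_i$.

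\paragraph{Envy-freeness.}
An allocation is \EF\ if, for all distinct $i,j\in N$, there is $Z\subseteq M$ with $|Z\cap A_i|\le1$ and $|Z\cap A_j|\le 1$ such that $v_i(A_i\setminus Z)\ge v_i(A_j\setminus Z)$.

A {\em marking} of $\mathcal A$ consists of sets $D_j\subseteq A_j$ with $|D_j|\le1$ and numbers $t_j\in[0,1]$, for $j\in N$. Let
\[
u_{ij}=(1-t_j)\,v_i(A_j)+t_j\,v_i(A_j\setminus D_j)
\]
be the expected value of $A_j$ for agent $i$ when its marked item is discarded with probability $t_j$. The marking is {\em envy-free} if $u_{ii}\ge u_{ij}$ for all $i,j\in N$. In that case
\[
\max\{v_i(A_i),v_i(A_i\setminus D_i)\}\ \ge\ u_{ii}\ \ge\ u_{ij}\ \ge\ \min\{v_i(A_j),v_i(A_j\setminus D_j)\},
\]
so an allocation with an envy-free marking is \EF.

\paragraph{Symmetry.}
The symmetric group $\mathfrak S_n$ acts on $W=\{w\in\R^n:\sum_j w_j=0\}$ by permuting coordinates. All maps between spaces are continuous, and $d$-connected spaces are non-empty.

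\section{Arbitrary Valuations}
We first reduce the existence problem to finding a zero of an equivariant map into $W$. We then prove that such a zero exists when $n$ is twice a prime power.

\subsection{From Allocations to Equivariant Maps}\label{sec:conf}

\paragraph{Configurations.}
A {\em fractional bundle} is a point $y$ of the cube $C=[0,1]^M$, and a set $S\subseteq M$ is identified with its indicator vector $\one_S$. Let $T(y)=\{g:y_g=1\}$ and $F(y)=\{g:0<y_g<1\}$. The smallest face $Q(y)$ of $C$ containing $y$ has as vertices the sets $S$ with $T(y)\subseteq S\subseteq T(y)\cup F(y)$.

Consider a tuple $x=(x_1,\dots,x_n)$ of fractional bundles with pairwise disjoint supports. An item is {\em loose} in $x$ if it lies in none of the sets $T(x_j)$. We call $x$ a {\em configuration} if at most $n-1$ items are loose. Configurations form a compact space $X$, on which $\mathfrak S_n$ acts by permuting the bundles. For a non-empty $J\subseteq[n-1]$ and $B\subseteq M$, let
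\[
X(J,B)=\{x\in X:\ x_n=\one_B,\ \ x_j=0\text{ for all } j\in[n-1]\setminus J\}.
\]

\begin{lemma}\label{lem:conn}
The space $X$ and all the spaces $X(J,B)$ are $(n-2)$-connected.
\end{lemma}

\paragraph{Virtual Valuations.}
For a face $Q$ of $C$, let $\Gamma(Q)$ be the union of its vertices and edges. Extend each $v_i$ linearly along the edges, obtaining $\hat v_i:\Gamma(C)\to\R$. We attach to each fractional bundle a {\em menu} of points of $\Gamma(C)$.

\begin{lemma}\label{lem:menu}
There is a map $\Phi$, continuous in the Hausdorff metric, that assigns to each $y\in C$ a non-empty compact set $\Phi(y)\subseteq\Gamma(Q(y))$.
\end{lemma}

The proofs of these two lemmas are in Appendix~\ref{app:conf}. The {\em virtual valuation} of agent $i$ is the value of her favourite entry of the menu:
\[
\tilde v_i(y)=\max_{z\in\Phi(y)}\hat v_i(z).
\]
It is continuous, and $\tilde v_i(\one_S)=v_i(S)$. A configuration $x$ is {\em virtually envy-free} if $\tilde v_i(x_i)\ge\tilde v_i(x_j)$ for all $i,j\in N$.

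\paragraph{From a Configuration to an Allocation.}
A bundle of a configuration may contain many fractional items. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:round}
If a virtually envy-free configuration exists, then some allocation has an envy-free marking with at most $n-1$ marked items.
\end{lemma}
\begin{proof}
Let $x$ be virtually envy-free. For each $j$, choose $z_j\in\Phi(x_j)$ maximizing $\hat v_j$. For all $i,j$,
\begin{equation}\label{eq:ef}
\hat v_i(z_i)=\tilde v_i(x_i)\ge\tilde v_i(x_j)\ge\hat v_i(z_j).
\end{equation}
It remains to find an allocation and a marking with $z_j=(1-t_j)\one_{A_j}+t_j\one_{A_j\setminus D_j}$ for every $j$. Then $u_{ij}=\hat v_i(z_j)$, and \eqref{eq:ef} gives the claim.

Let $d$ be the number of indices $j$ with $F(x_j)\ne\emptyset$. For such an index, $z_j$ lies on an edge of $Q(x_j)$, joining some set $S$ to $S\cup\{g\}$ with $g\in F(x_j)$. Put $A_j=S\cup\{g\}$ and $D_j=\{g\}$, and choose $t_j$ to represent $z_j$. For each of the other $n-d$ indices we have $z_j=\one_{T(x_j)}$, and we provisionally put $A_j=T(x_j)$, $D_j=\emptyset$ and $t_j=1$.

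These sets are disjoint, since $A_j$ lies in the support of $x_j$. They contain every item that is not loose, and also the $d$ items marked so far, which are loose. Hence at most $n-1-d$ items are unassigned. Add them to distinct provisional bundles and mark them there. As $t_j=1$ for those bundles, the representation of $z_j$ is unchanged. Only loose items have been marked.
\end{proof}

\paragraph{Demand Map.}
Fix $\varepsilon>0$. Each agent spreads one unit of demand over the bundles that are within $\varepsilon$ of her best:
\[
a_{ij}(x)=\max\Big\{0,\ \varepsilon+\tilde v_i(x_j)-\max_{l}\tilde v_i(x_l)\Big\},\qquad
w_{ij}(x)=\frac{a_{ij}(x)}{\sum_l a_{il}(x)}.
\]
The denominator is at least $\varepsilon$. The {\em demand map} $f^\varepsilon:X\to W$ has coordinates $f^\varepsilon_j(x)=\sum_i w_{ij}(x)-1$. It is continuous and $\mathfrak S_n$-equivariant.

\begin{lemma}\label{lem:zero}
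If $f^\varepsilon$ has a zero for all sufficiently small $\varepsilon>0$, then a virtually envy-free configuration exists.
\end{lemma}
\begin{proof}
At a zero $x$, the matrix $(w_{ij}(x))$ is doubly stochastic. By the Birkhoff--von Neumann theorem, its positive entries contain a permutation. After permuting the bundles, we get a configuration with $\tilde v_i(x_i)>\tilde v_i(x_j)-\varepsilon$ for all $i,j$. Let $\varepsilon\to0$ and use the compactness of $X$.
\end{proof}

\subsection{A Borsuk--Ulam Theorem for Twice a Prime Power}

\paragraph{Equivariant Cohomology.}
We recall what we need; see \cite{Hsiang} or \cite[Chapter III]{tD}. Let $p$ be a prime and $G=(\mathbb Z/p)^r$. Write $H_G^*(Y)=H^*(EG\times_GY;\mathbb F_p)$ for the Borel cohomology of a $G$-space $Y$, and $R=H_G^*(\text{point})$. There is a natural ring homomorphism $R\to H_G^*(Y)$.
\begin{itemize}
\item[(F1)] If $Y$ is $d$-connected, then $R^j\to H_G^j(Y)$ is bijective for $j\le d$ and injective for $j=d+1$.
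\item[(F2)] The nilpotent elements of $R$ form an ideal. The quotient is a polynomial ring over $\mathbb F_p$, hence an integral domain.
\item[(F3)] A real representation $U$ of $G$, oriented if $p$ is odd, has a Thom class in $H_G^{\dim U}(U,U\setminus\{0\})$. Its image in $H_G^*(U)=R$ is the Euler class $e(U)$, which restricts to zero on $U\setminus\{0\}$. Thom classes multiply under direct sums. If $U$ has no non-zero fixed vector, then $e(U)$ is not nilpotent.
\end{itemize}

We split the Euler class according to the sign of one extra coordinate. Let $\Sigma_U=(U\times\R)\setminus\{(0,0)\}$, with $G$ acting trivially on $\R$, and consider the two half-lines $L_\pm=\{(0,s):\pm s>0\}$.

\begin{lemma}\label{lem:half}
For each $U$ there are classes $\theta_U^+,\theta_U^-\in H_G^{\dim U}(\Sigma_U)$ with the following properties.
\begin{itemize}
\item[(a)] $\theta_U^++\theta_U^-$ is the image of $e(U)$.
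\item[(b)] $\theta_U^\pm$ restricts to zero on $\Sigma_U\setminus L_\pm$, and $\theta_U^+\theta_U^-=0$.
\item[(c)] If $U=U_1\oplus U_2$, then $\theta_U^\pm$ restricts to $\theta_{U_1}^\pm\, e(U_2)$ on $\Sigma_{U_1}$.
\item[(d)] Let $\alpha$ be an automorphism of $G$, and let $\lambda$ be an invertible linear map of $U$ with $\lambda(gu)=\alpha(g)\lambda(u)$. Then $(u,s)\mapsto(\lambda u,-s)$ pulls $\theta_U^+$ back to $\theta_U^-$, up to sign.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:half}. We can now prove the topological statement behind our main result.

\begin{theorem}\label{thm:BU}
Let $n=2q$, where $q=p^k$ for an odd prime $p$ and $k\ge1$. Let $Y$ be an $(n-2)$-connected $\mathfrak S_n$-space. Suppose that $Y$ contains an $(n-2)$-connected subspace $Y'$ that is invariant under the permutations of $J_1=\{1,\dots,q\}$ and is fixed pointwise by the permutations of $J_2=\{q+1,\dots,n\}$. Then every $\mathfrak S_n$-equivariant map $f:Y\to W$ has a zero.
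\end{theorem}
\begin{proof}
Identify each of $J_1$ and $J_2$ with $H=(\mathbb Z/p)^k$. Let $G=H\times H\subseteq\mathfrak S_n$, where the first factor translates $J_1$ and the second translates $J_2$. For $h=1,2$, let $U_h\subseteq W$ consist of the vectors supported on $J_h$, and put $U=U_1\oplus U_2$. Then
\[
W=U\oplus\R\,(\one_{J_1}-\one_{J_2}),\qquad \dim U_h=q-1,\qquad \dim U=n-2 .
\]
The last summand is fixed by $G$, while $U$ has no non-zero fixed vector. We identify $W\setminus\{0\}$ with $\Sigma_U$.

Assume that $f$ has no zero. By (F1), the classes $f^*\theta_U^\pm\in H_G^{n-2}(Y)$ are the images of unique elements $E^\pm\in R^{n-2}$. By Lemma~\ref{lem:half}(a),
\begin{equation}\label{eq:sum}
E^++E^-=e(U),
\end{equation}
which is not nilpotent by (F3).

{\em Step 1: $E^+E^-=0$ in $R$.} This product has degree $2n-4$, too high for (F1), so we compute it on $Y'$. The second factor of $G$ fixes $Y'$ pointwise. Hence $f(y)$ is constant on $J_2$ for every $y\in Y'$, that is, $f$ restricts to a $G$-map $f':Y'\to\Sigma_{U_1}$. By (F1), the classes $f'^*\theta_{U_1}^\pm$ are the images of unique elements $b^\pm\in R^{q-1}$.

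By Lemma~\ref{lem:half}(b), the product $b^+b^-$ maps to zero in $H_G^*(Y')$. Its degree is $2(q-1)=n-2$, so (F1) gives $b^+b^-=0$ in $R$. By Lemma~\ref{lem:half}(c), the elements $E^\pm$ and $b^\pm e(U_2)$ of $R^{n-2}$ have the same image in $H_G^*(Y')$, so they are equal by (F1). All these degrees are even, and therefore
\[
E^+E^-=b^+b^-\,e(U_2)^2=0 .
\]

{\em Step 2: $E^+$ is nilpotent if and only if $E^-$ is.} Let $\tau\in\mathfrak S_n$ exchange the two copies of $H$. Conjugation by $\tau$ is an automorphism $\alpha$ of $G$. The actions of $\tau$ on $Y$ and on $\Sigma_U$ induce maps of the Borel constructions, which cover the map of $BG$ induced by $\alpha$ and commute with $f$. Moreover, $\tau$ preserves $U$ and negates $\one_{J_1}-\one_{J_2}$. Lemma~\ref{lem:half}(d) and the uniqueness of $E^\pm$ give $\alpha^*E^+=\pm E^-$. The claim follows because $\alpha^*$ is a ring automorphism of $R$.

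By Step 1 and (F2), at least one of $E^+,E^-$ is nilpotent. By Step 2, both are. Then so is their sum, which contradicts \eqref{eq:sum}.
\end{proof}

\subsection{\EF\ Allocations}

\begin{theorem}\label{thm:main}
Let $n$ be a prime power or twice a prime power. For arbitrary valuations, there is an allocation that has an envy-free marking with at most $n-1$ marked items. In particular, an \EF\ allocation exists.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:round} and~\ref{lem:zero}, it suffices to show that each $f^\varepsilon$ has a zero.

Suppose that $n=2q$ with $q$ an odd prime power. Take $Y=X$ and $Y'=X(J_1,\emptyset)$, the space of configurations whose last $q$ bundles are empty. Both are $(n-2)$-connected by Lemma~\ref{lem:conn}. Permuting the first $q$ bundles preserves $Y'$, and permuting the empty ones fixes it pointwise. So Theorem~\ref{thm:BU} applies.

Otherwise $n=p^k$, and the usual argument \cite{Oz,Vol} works. Let $G=(\mathbb Z/p)^k$ permute the bundles by translation. By (F3), $e(W)$ is a non-zero element of $R^{n-1}$. If $f^\varepsilon$ had no zero, then $e(W)$ would map to zero in $H_G^{n-1}(X)$, contrary to (F1) and Lemma~\ref{lem:conn}.
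\end{proof}

\begin{corollary}
Every instance with at most eleven agents admits an \EF\ allocation.
\end{corollary}

\begin{remark}
The bound of $n-1$ marked items is optimal. Take $n-1$ items, each worth $1$ to every agent, with additive valuations. Some bundle is empty, so an envy-free marking must give every bundle expected value $0$. Hence every item is marked.
\end{remark}

\section{Instances with a Commonly Disliked Set}
Theorem~\ref{thm:BU} compares two groups of bundles of equal size. We now compare a group of $p^k$ bundles with a single bundle. No symmetry exchanges these, so we use instead the fact that the value of a bundle does not depend on how the other items are divided.

Say that agent $i$ {\em dislikes} a non-empty set $B\subseteq M$ if $v_i(B)\le v_i(S)$ for every $S\subseteq M\setminus B$. The set $B$ is {\em commonly disliked} if at least $n-1$ agents dislike it. For example, agent $i$ dislikes $M$ exactly when $v_i(M)\le0$.

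\begin{theorem}\label{thm:plusone}
If $n-1$ is a prime power and some set is commonly disliked, then an \EF\ allocation exists.
\end{theorem}
\begin{proof}
If all the valuations are non-positive, an \EF\ allocation exists by \cite{BLV}. (That result is stated for integer values, which is no restriction, since \EF\ depends only on how each agent orders the bundles.) Otherwise, choose an agent $a$ and a set $B^*$ that maximizes $v_a$ and has $v_a(B^*)>0$. Let $B$ be commonly disliked, and let $I$ be the set of agents who dislike it. Both $B$ and $B^*$ are non-empty. If $B=B^*$, then $a\notin I$, because $v_a(B^*)>v_a(\emptyset)$.

We first break ties. Choose $\eta>0$ such that $2\eta$ is smaller than every non-zero difference between two values of the same agent. Lower $v_i(B)$ by $\eta$ for every $i\in I$, and raise $v_a(B^*)$ by $\eta$. A weak preference under the new valuations is also one under the old, so it suffices to treat the new ones. They satisfy
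\begin{align}
v_i(S)&\ge v_i(B)+\eta &&\text{for all } i\in I \text{ and } S\subseteq M\setminus B,\label{eq:low}\\
v_a(S)&\le v_a(B^*)-\eta &&\text{for all } S\subseteq M\setminus B^*.\label{eq:high}
\end{align}

Write $n-1=p^k$, and let $G=(\mathbb Z/p)^k$ permute the first $n-1$ bundles by translation. Let $U=\{w\in W:w_n=0\}$. This representation has dimension $n-2$ and no non-zero fixed vector. Identify $W$ with $U\times\R$ equivariantly, so that the second coordinate is $w_n$. Fix $\varepsilon\in(0,\eta]$ and assume that $f=f^\varepsilon$ has no zero. By (F1) and Lemma~\ref{lem:conn}, the classes $f^*\theta_U^\pm$ come from elements $E^\pm\in R^{n-2}$. By Lemma~\ref{lem:half}(a) and (F3), $E^++E^-=e(U)\ne0$.

Consider the $G$-invariant subspace $X([n-1],B)$. At any of its points, $\tilde v_i(x_n)=v_i(B)$, while for $j<n$ the number $\tilde v_i(x_j)$ is a convex combination of values of subsets of $M\setminus B$. By \eqref{eq:low}, no agent of $I$ places demand on bundle $n$. At most one agent is outside $I$, so $f_n\le0$ on this subspace, and its image avoids $L_+$. By Lemma~\ref{lem:half}(b), $E^+$ maps to zero in its Borel cohomology. Since the subspace is $(n-2)$-connected, (F1) gives $E^+=0$.

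On $X([n-1],B^*)$, inequality \eqref{eq:high} shows in the same way that agent $a$ places all her demand on bundle $n$. So $f_n\ge0$ there, the image avoids $L_-$, and $E^-=0$. This contradicts $E^++E^-\ne0$. Hence $f^\varepsilon$ has a zero for every $\varepsilon\le\eta$, and Lemmas~\ref{lem:zero} and~\ref{lem:round} complete the proof.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the following.

\begin{corollary}
If $v_i(M)\le0$ for every agent $i$, then an \EF\ allocation exists whenever $n$ has the form $p^k$, $2p^k$ or $p^k+1$. This includes every $n\le20$ other than $15$.
\end{corollary}

\section{Conclusions}
We proved that \EF\ allocations exist for arbitrary valuations when the number of agents is twice a prime power. The allocations with empty bundles, which sign conditions serve to control, are what makes the proof work.

The main open problem is existence for all $n$, starting from $n=12$. Our argument compares two groups of bundles by a sign, and it has no evident analogue for three or more groups. Moreover, when $n$ is neither $p^k$ nor $2p^k$, every compact free $\mathfrak S_n$-space maps equivariantly to $W\setminus\{0\}$ \cite{AKu}. This suggests that further progress has to use the valuations themselves, as Theorem~\ref{thm:plusone} does, and not only the symmetry. We also do not know whether balanced \EF\ allocations exist for six agents. Finally, the questions of \cite{BLV} on EF1 and on efficient computation are not addressed here.

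\appendix
\section{Missing Proofs on Configurations}\label{app:conf}

\subsection{Proof of Lemma~\ref{lem:conn}}
For a non-empty $J\subseteq N$, let $K$ be the star with one edge for each $j\in J$, and identify the outer endpoints of its edges with $J$. Record the state of an item as a point of $K$: if it has coordinate $s>0$ in bundle $j$, place it on edge $j$ at distance $s$ from the centre, and if all its coordinates are zero, place it at the centre. The item is loose exactly when its point is not in $J$. Thus each space in the lemma has the form
\[
P(K)=\{z\in K^{M'}:\text{ at most $n-1$ coordinates of $z$ are outside } J\},
\]
where $M'=M\setminus B$ for $X(J,B)$, and where $M'=M$ and $J=N$ for $X$.

Contracting one edge of $K$ gives a tree $K'$ with vertex set $J$. The contraction is a homotopy equivalence and is the identity on $J$, so it is a homotopy equivalence relative to $J$ \cite[Proposition 0.19]{Hatcher}. Apply it, its inverse and the two homotopies in every coordinate. Points of $J$ stay fixed, so the number of coordinates outside $J$ never increases. Hence $P(K)$ is homotopy equivalent to the analogous subspace $P(K')$ of $(K')^{M'}$. But $P(K')$ is the $(n-1)$-skeleton of the contractible cell complex $(K')^{M'}$, and is therefore $(n-2)$-connected.

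\subsection{Proof of Lemma~\ref{lem:menu}}
We define $\Phi$ on the faces of $C$ in order of dimension. For $y\in\Gamma(C)$, put $\Phi(y)=\{y\}$.

Let $Q$ be a face of dimension at least two, with centre $c$, and suppose that $\Phi$ is defined and continuous on $\partial Q$. Give the connected graph $\Gamma(Q)$ its path metric $\delta$, with edges of length one. This metric induces the usual topology, and its diameter is at most $m+1$. For $y=(1-t)y'+tc$ with $y'\in\partial Q$ and $t\in[0,1]$, put
\[
\Phi(y)=\{z\in\Gamma(Q):\ \delta(z,\Phi(y'))\le t(m+1)\}.
\]
At $t=0$ this agrees with the existing definition. At $t=1$ it equals $\Gamma(Q)$ whatever $y'$ is, so $\Phi(c)$ is well defined. For $t>0$ we have $Q(y)=Q$, so $\Phi(y)\subseteq\Gamma(Q(y))$.

In a path metric, if two compact sets are at Hausdorff distance $\beta$, then their closed neighbourhoods of radii $\rho$ and $\rho'$ are at Hausdorff distance at most $\beta+|\rho-\rho'|$. So the formula is continuous in $(y',t)$. Since $\partial Q\times[0,1]\to Q$ is a quotient map, $\Phi$ is continuous on $Q$. The definitions on different faces agree on their intersections, which completes the induction.

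\section{Proof of Lemma~\ref{lem:half}}\label{app:half}
Write $\Sigma=\Sigma_U$. Let $\pi:\Sigma\to U$ be the projection and let $\omega_U$ be the Thom class. The sets $L_\pm$ are closed in $\Sigma$, and $P_\pm=\{(u,s):\pm s>0\}$ are disjoint invariant open neighbourhoods of them. By excision, there is a unique class
\[
\bar\theta^\pm\in H_G^*(\Sigma,\Sigma\setminus L_\pm)
\]
whose restriction to $(P_\pm,P_\pm\setminus L_\pm)$ is $\pi^*\omega_U$. Define $\theta_U^\pm$ to be its image in $H_G^*(\Sigma)$.

(a) Let $O=\Sigma\setminus(L_+\cup L_-)$. By excision, a class in $H_G^*(\Sigma,O)$ is determined by its restrictions to the two pairs $(P_\pm,P_\pm\setminus L_\pm)$. The image of $\bar\theta^+$ restricts to $\pi^*\omega_U$ on the first pair, and to zero on the second because $P_-\subseteq\Sigma\setminus L_+$. The symmetric statement holds for $\bar\theta^-$. So the two images add up to $\pi^*\omega_U\in H_G^*(\Sigma,O)$. In $H_G^*(\Sigma)$, this class becomes the image of $e(U)$.

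(b) The first claim holds because $\theta_U^\pm$ comes from a class relative to $\Sigma\setminus L_\pm$. The open sets $\Sigma\setminus L_+$ and $\Sigma\setminus L_-$ cover $\Sigma$, so $\bar\theta^+\bar\theta^-$ lies in $H_G^*(\Sigma,\Sigma)=0$.

(c) Orient $U$ as the sum of $U_1$ and $U_2$, so that $\omega_U=\omega_{U_1}\times\omega_{U_2}$. Its restriction to $(U_1,U_1\setminus\{0\})$ is $\omega_{U_1}e(U_2)$. The half-lines of $\Sigma_{U_1}$ are those of $\Sigma_U$, so the claim follows from the uniqueness in the definition of $\bar\theta^\pm$.

(d) The map exchanges $P_+$ with $P_-$ and $L_+$ with $L_-$, and it covers $\lambda$. The pair $(\alpha,\lambda)$ pulls $\omega_U$ back to a Thom class of $U$, which is $\omega_U$ up to sign. By uniqueness again, $\bar\theta^+$ pulls back to $\bar\theta^-$ up to that sign. \qed

\end{document}
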